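# Fusion Rules for Any Number of Groups in Burgers Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fusion rules of L'vov and Procaccia assign to a correlation of $l$ distant groups of coalescing points a global scaling exponent that depends only on the total order. We derive the rule for every $l$ from the equation of motion in randomly kicked $d$-dimensional Burgers turbulence, for increments and for gradients, uniformly in the viscosity. Above an explicit order, the global exponent is an integer $m$, where $m+1$ is the least number of cells of a power diagram whose walls pass arbitrarily close to all the groups. The predicted operator algebra holds if and only if the groups lie in one hyperplane, so it fails generically from $d+1$ groups on. For $d\ge2$ and $2d+1$ groups, the exponent takes different values on open sets of shapes.

---

From the hypotheses of universality and scale invariance, L'vov and Procaccia [1] deduced rules for the fusion of points in turbulent correlation functions (see also [2]). These rules lead to an operator algebra. If $l$ groups of coalescing points, of orders $p_1,\dots,p_l$, lie at distances of order $R$ from one another, their correlation should scale as $R^{-\mu}$ with

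$$\mu=\sum_{j=1}^l\zeta_{p_j}-\zeta_{\bar p},\qquad \bar p=\sum_j p_j, \tag{1}$$

where $\zeta_p$ are the exponents of the structure functions. Fusion rules have since been tested in experiments and cascade models [3] and obtained perturbatively for Kraichnan's model [4]. For a steady passive scalar, anomalous exponents were recently established to leading order in a small parameter [5]. For the Burgers equation there are sharp bounds on one-scale structure functions [6], numerical tests of the two-scale rule in one dimension [7], and exact many-point statistics for special initial data [8]. We know of no derivation of the rule for arbitrary $l$ in a nonlinear equation of fluid motion.

In this Letter we give such a derivation for Burgers turbulence, and find that the global exponent $\zeta_{\bar p}$ must be replaced by a function of the shape of the configuration. We begin by stating the new rule, next we work out the exponents that it implies, and finally we prove it from the equation of motion.

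Consider a velocity field $u=\nabla\psi$ on the torus of period $2\pi$ in $d\ge1$ dimensions, driven by random kicks [9]:

$$\partial_t\psi+\tfrac12|\nabla\psi|^2=\nu\nabla^2\psi+\sum_nF_n(x)\,\delta(t-n). \tag{2}$$

The value $\nu=0$ denotes the inviscid limit. We observe $u$ just before a kick. Let $F$ be the preceding kick, and $\phi$ the potential just before $F$ was applied. We make two assumptions:

**1.** The past: $\phi$ is independent of $F$, and $\phi(y)-|y|^2/2$ is concave. By (7) below, concavity is automatic after one period, so it holds in every stationary state. The choice $\phi=0$ gives decaying turbulence. We condition on $\phi$ and write $\langle\cdot\rangle$ for the average over $F$. No constant below depends on $\phi$.

**2.** The kick: $F$ is a centered homogeneous Gaussian field with $C^2$ samples, whose Fourier variances $\sigma_k^2$ are positive for $\sum_\alpha|k_\alpha|\le l+1$. Finitely many modes suffice. If moreover $\sigma_k^2\ge c(1+|k|)^{-d-2h}$ for all $k$, we say that the spectrum is of class $h$. Any $h>2$ is possible.

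Fix a shape $z=(z_1,\dots,z_l)$ of points in $\mathbb R^d$. To each $j$ attach one of the two fields

$$X_j=\frac1{r_j}\,\overline{|u(x+r_je_j)-u(x)|^{p_j}},\qquad X_j=\nu^{s_j-1}\,\overline{|\nabla u(x)|^{s_j}}. \tag{3}$$

The bar is the average over $x$ in the window $B(Rz_j,\delta R)$, the open ball with that center and radius. In the first field $e_j$ is a fixed unit vector and $r_j>0$. In the second, $\nu>0$ and we assign the order $p_j=2s_j-1$, so that the dissipation $\nu|\nabla u|^2$ has order 3. We put $p=\min_jp_j$ and assume $p>2$ throughout.

By a *diagram* with $n$ pieces we mean a maximum of $n$ affine functions on $\mathbb R^d$. Its regions of linearity are the convex cells of a power diagram, a structure long used to describe Burgers shocks [10]. A point lies on a *wall* if two distinct pieces attain the maximum there. A diagram *crosses* an open ball if the ball meets a wall, that is, if the diagram is not affine on it. Crossing survives small perturbations of the pieces.

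Define $m=m(z)$ as the least integer such that, for every $\delta>0$, some diagram with $m+1$ pieces crosses all the balls $B(z_j,\delta)$.

One more ball costs at most one more piece. Indeed, if a diagram equals the piece $A$ on a ball, adjoin $A+\varepsilon P$, where $P$ is affine, nonconstant and zero at the center. For small $\varepsilon$ no earlier crossing is lost. In particular $1\le m\le l$. From now on $\delta\le1/4$ is so small that no diagram with $m$ pieces crosses all the balls $B(z_j,4\delta)$.

Let $\kappa_k=dk(k-1)+2k$. Our main result is the following fusion rule.

*Suppose that $p>\kappa_m$, or that the spectrum is of class $h$ and $p>h$. Then there are $c,C,R_0>0$ such that*

$$c\,R^{\,m(z)-l}\le\langle X_1X_2\cdots X_l\rangle\le C\,R^{\,m(z)-l} \tag{4}$$

*whenever $R\le R_0$, $0\le\nu\le R^2$ and $\nu\le r_j\le\delta R$. If $m\ge2$, then for every $p>2$ and every admissible spectrum, in the same range,*

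$$\langle X_1X_2\cdots X_l\rangle\le C\,R^{\,1-l+1/(d+2)}. \tag{5}$$

The constants depend only on the law of $F$ and on $d,z,\delta,p_j,e_j$. For a spectrum of class $h<3$, the rule (4) covers the correlation of the dissipation at any number of points.

In Burgers turbulence $\zeta_p=1$ for $p\ge1$ [6], so (1) predicts $\mu=l-1$ for both kinds of field. The rule (4) gives instead $\mu=l-m(z)$. The individual exponents are those of [1], but the global exponent is $m(z)$. For gradients, the viscous length $\eta$ of [1] is given by $\eta^{1-s_j}\sim\nu^{1-s_j}$. It is therefore independent of $R$ and of the other groups in this range.

Next we determine $m(z)$. We claim that:

(i) *$m=1$ if and only if the $z_j$ lie in one hyperplane.*

(ii) *The upper bound below holds for all shapes, and the lower bound holds outside a closed set of measure zero:*

$$\Big\lceil\frac{l+1}{d+1}\Big\rceil\le m(z)\le\Big\lceil\frac ld\Big\rceil. \tag{6}$$

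(iii) *For $d\ge2$ the lower bound is attained on a nonempty open set of shapes, for every $l$. So is the upper bound if $l=2d+1$, or if $d=2$ and $l$ is arbitrary.*

Since $\kappa_1=2$, Eqs. (4), (5) and (i) settle the validity of (1) at all orders $p>2$: it holds exactly when the groups lie in a hyperplane. For generic shapes in three dimensions, the exponents in the range of (4) are:

| $l$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $\mu$ from (1) | 1 | 2 | 3 | 4 | 5 | 6 |
| $\mu$ from (4) | 1 | 2 | 2 | 3 | 4 | 4 or 5 |

Both values in the last column occur on open sets. Taking all the $z_j$ equal gives $m=1$, so the moments of the coarse-grained dissipation agree with (1) and cannot reveal the discrepancy.

To prove the claims, note that $\{z:m(z)\le n\}$ is the closure of the set of shapes lying on the walls of diagrams with $n+1$ pieces. For $n=1$ this is (i).

By closedness it suffices to prove the upper bound in (6) for points in general position. It is clear for $l\le d$. Otherwise remove the $d$ vertices of a facet of the convex hull, and by induction pass the walls of a diagram $G$ through the remaining points. Let the affine function $A$ equal $G$ at the removed vertices, and let the affine function $P$ vanish on them and be negative at the other points. For large $M$, the walls of $\max(G,A+MP)$ contain all the points.

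The lower bound is a parameter count of the kind used for tropical curves [11]. Walls do not change when we add an affine function or multiply by a positive number. Diagrams with $n+1$ pieces thus have $n(d+1)-1$ parameters, and a point on a wall has $d-1$. The shapes on such walls form a semialgebraic set of dimension at most $n(d+1)-1+l(d-1)$, and taking the closure preserves the dimension [12]. This is less than $ld$ if $n(d+1)<l+1$, which proves (ii).

For (iii) we construct an open set of shapes with $n(d+1)-1$ points, lying on the walls of a diagram $G$ with $n+1$ pieces that depends continuously on the shape. For $n=1$, take $d$ affinely independent points.

For the induction step, observe that the union of the walls is unbounded when $d\ge2$, because a convex function that is affine outside a ball is affine. Choose $x_*$ inside a wall between pieces $A_1,A_2$ and outside the convex hull of the old points. Choose an affine $P$ that vanishes at $x_*$, is negative at the old points, and has a gradient not parallel to that of $A_1-A_2$. Then $A=A_1+P$ is below $G$ at the old points. Near $x_*$ the set $\{A>G\}$ is a wedge, and we add $d+1$ affinely independent points of its boundary. When all the points are perturbed, define $A$ by interpolating $G$ at the new ones. The walls of $\max(G,A)$ still contain every point. Discarding surplus points and using (ii) shows that the lower bound is attained.

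For $l=2d+1$, take the origin and the points $\pm e$, where $e$ runs over the coordinate vectors. Suppose that $\max(A_1,A_2,A_3)$ crosses all the balls of radius $\varepsilon<1/(6\sqrt d)$ around them. Write $P_{ab}=A_a-A_b$, and let $c$ be the third index. Suppose that $P_{ab}$ is nonconstant and has a zero in $B(0,\varepsilon)$. For a suitable signed coordinate vector $e$,

$$\pm P_{ab}\ge(d^{-1/2}-2\varepsilon)|\nabla P_{ab}|>0\quad\text{on }B(\pm e,\varepsilon).$$

Hence at wall points $x_\pm\in B(\pm e,\varepsilon)$ the maximum is shared by $A_a,A_c$ and by $A_b,A_c$ respectively. By convexity $A_c$ is maximal at their midpoint, which lies in $B(0,\varepsilon)$.

Apply this first to two pieces that share a wall in $B(0,\varepsilon)$. All three pieces are then maximal somewhere in that ball, so every difference has a zero there. Now apply it to the pair with the largest $|\nabla P_{ab}|$. The function $P_{ac}$ vanishes at $x_+$ and at some $x'\in B(0,\varepsilon)$. It therefore vanishes at $2x'-x_+$, which is within $4\varepsilon$ of $x_-$. Thus $|P_{ab}(x_-)|=|P_{ac}(x_-)|\le4\varepsilon|\nabla P_{ab}|$, a contradiction. So $m=3$ for this shape and all nearby ones.

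For $d=2$ take the vertices of a strictly convex polygon, and a diagram with $m+1$ pieces crossing small balls around them. After a perturbation, each ball contains two points inside different cells, joined by a short segment parallel to a strictly supporting line at that vertex. These $2l$ points are in convex position. Their cyclic sequence of cells changes at least $l$ times, and it contains no subsequence $abab$ because cells are convex. A cyclic sequence on $m+1$ letters with no such subsequence changes at most $2m$ times [13]. Hence $m\ge l/2$, which completes (iii).

We turn to the derivation of (4) and (5). The mechanism is that $m+1$ competing Lagrangian points must have equal action to accuracy $R$, which has probability of order $R^m$. That such junctions have codimension $m$ is familiar from the classification of generic shocks [9]. What must be shown is that weak or degenerate shocks never contribute more. Below, constants change from line to line and $R$ is as small as needed.

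Put $\Lambda=1+\|F\|_{C^2}$, $K=1+\max_j|z_j|$ and $\Phi(y)=\phi(y)+F(y)+|y|^2/2$. We normalize $\min\phi=0$, so that $0\le\phi\le C$. The Hopf–Cole and Hopf–Lax formulas give $u=x-\nabla g_\nu$, with

$$g_\nu(x)=2\nu\ln\int_{\mathbb R^d}e^{[x\cdot y-\Phi(y)]/2\nu}dy,\qquad g_0(x)=\max_y\,[x\cdot y-\Phi(y)]. \tag{7}$$

These functions are convex, and periodicity then gives $|u|\le C$. For $\nu>0$ we call the normalized integrand the Gibbs distribution at $x$. Its mean is $\nabla g_\nu$ and its covariance is $2\nu\nabla\nabla g_\nu$.

If $y_*$ is a maximizer in (7), the deficit $\Delta_x(y)=g_0(x)-x\cdot y+\Phi(y)\ge0$ satisfies

$$\tfrac12\big(|y-x|^2-\pi^2d\big)\le\Delta_x(y)\le C\Lambda|y-y_*|^2. \tag{8}$$

The first inequality follows by comparing $y$ with its periodic image nearest to $x$. The second holds because $\Delta_x$ has a zero minimum at $y_*$ and its Hessian is at most $C\Lambda$. Thus maximizers satisfy $|y_*-x|\le C$. Also $\int e^{-\Delta_x/2\nu}dy$ lies between $c(\nu/\Lambda)^{d/2}$ and $C$, so

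$$|g_\nu-g_0|\le C\nu\ln(C\Lambda/\nu)\le C\Lambda R^{3/2}. \tag{9}$$

By (8), $\phi+F$ differs by at most $C\Lambda|y-y_*|^2$ from its tangent plane at $y_*$, whose slope is $x-y_*$. The same holds at every periodic image of $y_*$. Let $y,y'$ be maximizers for $|x|,|x'|\le KR$, and let $\rho(y,y')$ be their distance on the torus. Comparing the two tangent planes on a ball of radius $\rho$, as in Mather's graph theorem [14], gives $|(x-y)-(x'-y')|\le C\Lambda\rho$. Either $|y-y'|\le\pi$, in which case it equals $\rho$, or $|y-y'|>2|x-x'|$. In both cases

$$|y-y'|\le C\Lambda\,\rho(y,y'). \tag{10}$$

Let $a_j\le C$ be the diameter of the set of subgradients of $g_\nu$ on $B(Rz_j,3\delta R)$. We claim that both fields (3) obey

$$X_j\le C\,(a_j+R)^{p_j}/R. \tag{11}$$

By convexity $|\nabla\nabla g_\nu|\le C\nabla^2g_\nu$, as measures if $\nu=0$. Gauss' theorem bounds its integral over $B(Rz_j,2\delta R)$ by $Ca_jR^{d-1}$. The increments of $\nabla g_\nu$ in the window are therefore at most $a_j$ in modulus, with mean modulus at most $Ca_jr_j/R$. The term $x$ in $u$ contributes $Cr_j^{p_j-1}\le CR^{p_j-1}$. This proves (11) for increments.

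For gradients, take $x$ in the window and $|x'|=\delta\nu/(a_j+R)\le\delta R$. The Gibbs average of $\exp[\pm x'\cdot(y-\nabla g_\nu(x))/2\nu]$ equals

$$\exp\big\{[g_\nu(x\pm x')-g_\nu(x)\mp x'\cdot\nabla g_\nu(x)]/2\nu\big\}\le e^{1/2}.$$

Hence the covariance is at most $C(a_j+R)^2$, and $|\nabla\nabla g_\nu|\le C(a_j+R)^2/\nu$. Use this for the power $s_j-1$ and the integral bound for the remaining power. The term $x$ contributes $C\nu^{s_j-1}\le CR^{p_j-1}$, and (11) follows.

Next we connect the $a_j$ with $m$. Let $\mathcal Y$ be the compact set of all maximizers for $|x|\le KR$. Pick $y_0\in\mathcal Y$, and then successively $y_k\in\mathcal Y$ as far as possible from $y_0,\dots,y_{k-1}$. Call this distance $b_k$. Then $b_1\ge b_2\ge\dots$, and every point of $\mathcal Y$ is within $b_k$ of one of $y_0,\dots,y_{k-1}$.

Consider the diagram $G_k(x)=\max_{i<k}[x\cdot y_i-\Phi(y_i)]\le g_0(x)$. If $y$ and $y_i$ are maximizers for $x$ and $x_i$, then

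$$x\cdot y-\Phi(y)\le x\cdot y_i-\Phi(y_i)+(x-x_i)\cdot(y-y_i).$$

Together with (9) this gives, for $|x|\le KR$,

$$|g_\nu-G_k|\le CR\,(b_k+\omega),\qquad\omega=\Lambda\sqrt R. \tag{12}$$

If $G_k$ is affine on $B(Rz_j,4\delta R)$, then (12) and convexity give $a_j\le C(b_k+\omega)$. Now $G_k$ has $k$ pieces, and each uncrossed ball can be crossed with one extra piece. By the choice of $\delta$, at least $m+1-k$ of these balls are uncrossed. Selecting a different $j$ for each of $k=m,m-1,\dots,1$, we obtain from (11)

$$X_1\cdots X_l\le CR^{-l}\prod_{k=1}^m\max(b_k,\omega)^p. \tag{13}$$

It remains to control the probability that the $b_k$ are large. Let $W=V+F$, where $V$ is any fixed continuous function on the torus, and let $1\ge\beta_1\ge\beta_2\ge\dots>0$. Denote by $E_k(\epsilon)$ the event that there are points $y_0,\dots,y_k$ with

$$W(y_i)\le\min W+\epsilon,\qquad \rho(y_i,y_{i'})\ge\beta_i\quad(i'<i\le k).$$

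We shall show that for $k\le l$ and every $n\ge0$, uniformly in $V$, $\epsilon$ and the $\beta_i$,

$$\langle\Lambda^n\,1_{E_k(\epsilon)}\rangle\le C\prod_{i=1}^k\epsilon\,\beta_i^{-\kappa_i}. \tag{14}$$

For a spectrum of class $h$, all the $\kappa_i$ may be replaced by any number greater than $h$.

Granting this, take $V(y)=\phi(y)+\rho(y,0)^2/2$, so that $W\le\Phi$ and $\min W=\min\Phi$. Every $y\in\mathcal Y$ satisfies $\Phi(y)\le\min\Phi+CR$, because maximizers are bounded. Let $k\le m$ be the number of $b_1,\dots,b_m$ that exceed $\omega$. For $i\le k$ round $b_i/(C\Lambda)$ down to a power of two, $\beta_i\le1$. By (10) the event $E_k(CR)$ occurs. Since $\omega^p\le\Lambda^pR$, Eq. (13) gives

$$\langle X_1\cdots X_l\rangle\le CR^{-l}\sum_{k=0}^mR^{m-k}\sum_{\beta_1\ge\dots\ge\beta_k}(\beta_1\cdots\beta_k)^p\,\langle\Lambda^{mp}1_{E_k(CR)}\rangle .$$

By (14) the dyadic sums are at most $CR^k$ under either hypothesis on $p$. This is the upper bound in (4).

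For (5), select only the two indices $j$ belonging to $k=1,2$, which replaces $m$ by 2 in (13). The terms $k=0,1$ in the last display are then $O(R^{2-l})$. Since $E_2\subset E_1$ and $\kappa_2=2(d+2)$, Eq. (14) bounds the average in the term $k=2$ by

$$CR\beta_1^{-2}\min(1,R\beta_2^{-\kappa_2})\le CR^{1+1/(d+2)}\beta_1^{-2}\beta_2^{-2}.$$

This is summable against $(\beta_1\beta_2)^p$ for $p>2$, which gives (5).

To prove (14) we use standard facts about Gaussian measures [15]. All moments of $\Lambda$ are finite. The Cameron–Martin norm $\|q\|^2=\sum_k|\hat q_k|^2/\sigma_k^2$ dominates a multiple of the squared $C^2$ norm. If $\|q\|<\infty$, every uniform neighborhood of $q$ has positive probability. Moreover $\xi(q)=\sum_k\hat F_k\hat q_k^*/\sigma_k^2$ is Gaussian with variance $\|q\|^2$, and for every $\Theta\ge0$,

$$\langle\Theta(F)\rangle=\big\langle\Theta(F+q)\,e^{-\xi(q)-\|q\|^2/2}\big\rangle. \tag{15}$$

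The argument adapts the isolation lemma of combinatorial optimization [16]; related bounds for Gaussian vectors appear in [17]. We raise $W$ everywhere except near $y_0,\dots,y_{k-1}$. These points remain nearly minimal, and the raised function reveals both where they are and how far it was raised.

Write $\beta=\beta_k$. Take a cubic lattice on the torus, with spacing of order $w$, such that every point is within $w$ of a site. To each $k$-tuple $Y$ of sites at mutual distances at least $\beta/2$ we assign a function $q_Y\ge0$. For a general spectrum and for class $h$ respectively, set

$$\begin{aligned}
q_Y(y)&=c\prod_{\tilde y\in Y}S(y-\tilde y),& w&=\sqrt\epsilon,&\lambda&=c'\beta^{2k};\\
q_Y(y)&=c\beta^h\prod_{\tilde y\in Y}\chi\big(\rho(y,\tilde y)/\beta\big),& w&=\beta/10,&\lambda&=c\beta^h.
\end{aligned} \tag{16}$$

Here $S(y)=\sum_\alpha(1-\cos y_\alpha)$ is comparable to $\rho(y,0)^2$. The smooth function $\chi$ rises from 0 on $[0,1/10]$ to 1 on $[1/2,\infty)$.

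For small $c$ we have $\|q_Y\|\le1$. In the first case $q_Y$ is a bounded trigonometric polynomial of degree $k$. In the second, a bump of width $\beta$ has Sobolev norm of order $h+d/2$ at most $C\beta^{-h}$. In both cases $q_Y\le C\epsilon$ within distance $w$ of $Y$. Also $q_Y\ge\lambda$ on the set $\Omega_Y$ of points at distance at least $\beta/2$ from $Y$.

We need a variable $\Xi\ge\Lambda$ that bounds every $|\xi(q_Y)|$. In the first case take $\Xi=C\Lambda$. In the second, add to $\Lambda$ the maximum of $|\xi(q_Y)|$ over the tuples belonging to all the scales $\beta_i$ in (14). There are at most polynomially many of them in $1/\beta_{\min}$, where $\beta_{\min}$ is the smallest scale. The moments of $\Xi$ therefore grow at most like powers of $\ln(2/\beta_{\min})$. In both cases, a shift of $F$ of norm at most 1 changes $\Xi$ by at most a constant.

Let $L\ge1$ be a power of two and $\mathcal E=E_k(\epsilon)\cap\{L\le\Xi<2L\}$. We claim that

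$$\Pr(\mathcal E)\le C D^{dk}\,\frac{\epsilon L}{\lambda}\,\Pr\big(E_{k-1}(C\epsilon),\ \Xi\ge L-C\big), \tag{17}$$

where $D=\sqrt L\,\beta^{1-k}$ in the first case and $D=1$ in the second.

This is trivial unless $\epsilon L/\lambda$ is below a small constant, so assume that it is. Then $w\le\beta/10$. The event $\mathcal E$ is the union of the events $\mathcal E_Y$ on which $y_0,\dots,y_{k-1}$ can be chosen within $w$ of the respective sites of $Y$. On $\mathcal E_Y$ we have $y_k\in\Omega_Y$. For $0\le t\le1/L$, Eq. (15) gives $\Pr(\mathcal E_Y)\le e^3\Pr(F-tq_Y\in\mathcal E_Y)$. Therefore

$$\Pr(\mathcal E)\le2e^3L\,\Big\langle\sum_Y\int_{1/2L}^{1/L}1[F-tq_Y\in\mathcal E_Y]\,dt\Big\rangle. \tag{18}$$

Fix $F$ and suppose that a pair $(Y,t)$ contributes. Let $y_0,\dots,y_k$ be the corresponding points for $W'=W-tq_Y\le W$. Since $q_Y(y_i)\le C\epsilon$ for $i<k$, we have $0\le\min W-\min W'\le C\epsilon$. The points $y_0,\dots,y_{k-1}$ thus lie in $N=\{W\le\min W+C\epsilon\}$. So $F$ belongs to $E_{k-1}(C\epsilon)$, and $\Xi\ge L-C$.

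On $N$ we have $tq_Y=W-W'\le C\epsilon$, that is, $q_Y\le C\epsilon L$. In the second case this is less than $\lambda$, which confines $N$ to within $\beta/2$ of $Y$. In the first case we use $q_Y\ge c\beta^{2k-2}\rho(y,Y)^2$. In both cases $N$ lies within $CDw$ of $Y$, so at most $CD^d$ sites are within $w$ of $N$. Every contributing tuple consists of such sites, and there are at most $CD^{dk}$ of these tuples.

For fixed $Y$, the quantity $\min_{\Omega_Y}(W-tq_Y)-\min W$ decreases in $t$ at a rate of at least $\lambda$. For contributing $t$ its modulus is at most $C\epsilon$, because $y_k\in\Omega_Y$. These $t$ thus lie in an interval of length $C\epsilon/\lambda$. Inserting both counts in (18) proves (17).

Multiplying (17) by $(2L)^n$ and summing over $L$, we find

$$\langle\Xi^n1_{E_k(\epsilon)}\rangle\le C\epsilon\,\beta_k^{-\kappa_k}\,\langle\Xi^{\,n+1+dk/2}\,1_{E_{k-1}(C\epsilon)}\rangle,$$

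with $h$ in place of $\kappa_k$ in the second case. Iterate down to the sure event $E_0$. The logarithm that arises in the second case is absorbed by increasing $h$ slightly. This proves (14).

Lastly we establish the lower bound in (4). Take a diagram $g_*(x)=\max_{0\le i\le m}(v_i\cdot x+c_i)$ that crosses all the balls $B(z_j,\delta/2)$. Perturb it, multiply it by a small number and add a constant. We may then assume that $|v_i|\le1/2$ and $c_0=0$, and that for each $j$ the numbers $e_j\cdot v_i$ are at least $6\gamma>0$ apart.

No wall is now parallel to $e_j$. So $B(z_j,\delta/2)$ contains two points $x_j^\pm$ inside different cells, with $x_j^+-x_j^-$ a positive multiple of $e_j$. Choose $\delta'<\delta/8$ such that the balls $B(x_j^\pm,2\delta')$ lie in those cells, and put $\theta=\gamma\delta'/6$. Let $Q_i$ be disjoint closed balls around the $v_i$, of radius at most $\theta/K$, and let $M_i=\min_{Q_i}\Phi$.

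Call a kick *good* if $\Lambda\le C_1$, if $\Phi\ge4$ outside the $Q_i$, and if

$$0\le M_0\le1,\qquad|M_i-M_0+Rc_i|\le\theta R\quad(1\le i\le m). \tag{19}$$

We show that, for a suitable constant $C_1$, good kicks have probability at least $cR^m$. The trigonometric polynomials

$$q_*(y)=\prod_iS(y-v_i),\qquad q_i(y)=\prod_{i'\ne i}\frac{S(y-v_{i'})}{S(v_i-v_{i'})}$$

have finite norm by assumption 2. Shrink the $Q_i$ until $|q_i-1|+\sum_{i'\ne i}|q_{i'}|\le1/2$ on $Q_i$. For a large fixed $\Gamma$, let $\mathcal A$ be the event that $|F-\Gamma q_*|\le1$ everywhere and that $\Lambda$ and the $|\xi(q_i)|$ are below a constant. We take this constant so large that $\Pr(\mathcal A)>0$. On $\mathcal A$ the $M_i$ are bounded independently of $\Gamma$.

For $F\in\mathcal A$, consider the kicks $F+\sum_i\tau_iq_i$. The map $\tau\mapsto(M_0,\dots,M_m)$ is the identity plus a map with Lipschitz constant $1/2$ in the maximum norm. It is therefore a bi-Lipschitz bijection. The $\tau$ satisfying (19) fill a set of volume at least $cR^m$, inside a cube whose size does not depend on $\Gamma$.

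For these $\tau$ and large $\Gamma$, we have $\Phi\ge4$ away from the periodic images of the $Q_i$. On the images other than $Q_i$ itself, the term $|y|^2/2$ gives $\Phi\ge M_i+13\ge4$. All these kicks are therefore good. Now apply (15) to the indicator of the good kicks, with $q=\sum_i\tau_iq_i$. Restrict the right side to $\mathcal A$, where the exponential is bounded below, and average over $\tau$ in the cube. This gives the probability $cR^m$.

For a good kick and $|x|\le KR$ we have $g_0(x)\ge-1-|x|$. With (8), this gives $\Delta_x\ge1$ outside the $Q_i$. So all maximizers lie in the $Q_i$, and for $\nu>0$ the Gibbs weight outside them is at most $C\nu^{-d/2}e^{-1/(2\nu)}\le1/2$. By (9) and (19),

$$\big|R^{-1}[g_\nu(Rx)+M_0]-g_*(x)\big|\le3\theta\qquad(|x|\le K).$$

By convexity, $\nabla g_\nu$ on $B(Rx_j^\pm,\delta'R)$ is within $6\theta/\delta'=\gamma$ of the slope $v^\pm$ of the corresponding cell.

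Follow the nondecreasing function $f=e_j\cdot\nabla g_\nu$ along a line parallel to $e_j$ through these two balls. It passes from below to above the interval $I$ of length $2\gamma$ centered at $e_j\cdot v^-+3\gamma$. This interval is at distance at least $\gamma$ from every value $e_j\cdot y$ with $y\in\bigcup_iQ_i$. For $\nu=0$ the function $f$ therefore jumps over $I$. For $\nu>0$ the Gibbs variance of $e_j\cdot y$ is at least $\gamma^2/2$ while $f\in I$, so $f'\ge\gamma^2/(4\nu)$ there.

The integral of $|\nabla u|^{s_j}\ge|1-f'|^{s_j}$ over this part of the line is thus at least $c\nu^{1-s_j}$. For increments, take any base point that precedes the passage of $f$ through the center of $I$ by at most $r_j/4$. Since $r_j\ge\nu$, the increment of $f$ over the distance $r_j$ is at least $c$. That of $e_j\cdot x$ is only $r_j\le\delta R$, so the increment of $u$ is also at least $c$.

All these points lie in the window, and the lines fill a cross-section of area $cR^{d-1}$. For every good kick, therefore, $X_j\ge c/R$ for all $j$ simultaneously. Hence $\langle X_1\cdots X_l\rangle\ge cR^{m-l}$, and the proof of (4) is complete.

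The scope of the result should be stated clearly. It determines the exponents, but not the amplitudes, of correlations averaged over small windows. For $m\ge2$ and orders below the stated thresholds, we have shown that (1) fails but have not identified the exponent. We neither assume nor prove the universality hypothesis of [1]. For $d>1$ the model has finite dissipation as $\nu\to0$, but $\int|u|^2$ is not an inviscid invariant. Nothing is proved here about Navier–Stokes turbulence. The result does show that the rule for up to $d$ groups does not imply the rule for more, which suggests four noncoplanar points as an informative test in three dimensions.

In summary, we have derived the fusion rule for any number of groups in a nonlinear turbulent system, with upper and lower bounds that match uniformly in the viscosity. Each group keeps its individual exponent, while the global exponent counts the shock cells needed to reach all the groups. It equals the value predicted by L'vov and Procaccia when one shock suffices. For generic shapes with more than $d$ groups it is larger, and it is not in general determined by the orders and the number of groups.

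---

[1] V. L'vov and I. Procaccia, Phys. Rev. Lett. **76**, 2898 (1996); arXiv:chao-dyn/9507008.

[2] G. L. Eyink, Phys. Lett. A **172**, 355 (1993); V. V. Lebedev and V. S. L'vov, arXiv:chao-dyn/9410003.

[3] A. L. Fairhall, B. Dhruva, V. S. L'vov, I. Procaccia and K. R. Sreenivasan, Phys. Rev. Lett. **79**, 3174 (1997); R. Benzi, L. Biferale and F. Toschi, Phys. Rev. Lett. **80**, 3244 (1998).

[4] L. Ts. Adzhemyan, N. V. Antonov and A. N. Vasil'ev, Phys. Rev. E **58**, 1823 (1998); I. Arad, V. S. L'vov, E. Podivilov and I. Procaccia, arXiv:chao-dyn/9907017.

[5] S. Armstrong and S. Zahedi, arXiv:2612.50939.

[6] A. Boritchev, Commun. Math. Phys. **342**, 441 (2016); see also W. E and E. Vanden Eijnden, Commun. Pure Appl. Math. **53**, 852 (2000).

[7] J. Friedrich, G. Margazoglou, L. Biferale and R. Grauer, Phys. Rev. E **98**, 023104 (2018).

[8] P. Valageas, J. Stat. Phys. **134**, 589 (2009); *Burgers dynamics for Poisson point process initial conditions*, arXiv:2511.03647.

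[9] J. Bec, U. Frisch and K. Khanin, J. Fluid Mech. **416**, 239 (2000); J. Bec and K. Khanin, Phys. Rep. **447**, 1 (2007).

[10] F. Aurenhammer, SIAM J. Comput. **16**, 78 (1987); S. A. Molchanov, D. Surgailis and W. A. Woyczynski, Ann. Appl. Probab. **7**, 200 (1997).

[11] G. Mikhalkin, J. Amer. Math. Soc. **18**, 313 (2005).

[12] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Sec. 2.8.

[13] M. Sharir and P. K. Agarwal, *Davenport–Schinzel Sequences and Their Geometric Applications* (Cambridge University Press, 1995).

[14] J. N. Mather, Math. Z. **207**, 169 (1991).

[15] V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).

[16] K. Mulmuley, U. V. Vazirani and V. V. Vazirani, Combinatorica **7**, 105 (1987); R. Beier and B. Vöcking, SIAM J. Comput. **35**, 855 (2006).

[17] J. Ding, R. Eldan and A. Zhai, arXiv:1311.5592; *Near-optimal clusters in dependent Gaussian vectors*, arXiv:2612.44832.
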